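\documentclass{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hC}{\widehat C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Eisenstein Series over Function Fields with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
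Let $G$ be a connected reductive group over a global function field of characteristic $p$. We prove that Eisenstein series induced from automorphic forms with values in an arbitrary commutative ring are rational. At a fixed level all denominators come from one Hecke operator with integer coefficients. Over $\Z[p^{-1/2}]$-algebras we continue the intertwining operators and prove the functional equations. We also show that, at a fixed level, derivatives of cuspidal Eisenstein series span the automorphic forms modulo almost every prime $\ell$, and that this can fail for some $\ell\neq p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field of characteristic $p$, with field of constants $\F_q$ and ring of adeles $\A$, and let $G$ be a connected reductive group over $F$. Since $G(\A)$ is totally disconnected, automorphic forms on $G$ make sense with values in any commutative ring. Over $\mathbb C$ their theory rests on the continuation and the functional equations of Eisenstein series. For function fields these are due to Harder \cite{Ha2} and Morris \cite{Mor}, see also \cite{MW}, and to Bernstein and Lapid \cite{BL} for arbitrary inducing forms.

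Much of the local theory has been carried over to other coefficients. Dat \cite{Dat} constructed intertwining operators algebraically, and Moss and Trias \cite{MT} extended his construction. Moss \cite{Mos} and Girsch \cite{Gi} treated zeta integrals over noetherian rings. More recently, Girsch and Kurinczuk \cite{GK} treated local coefficients, and Chen and Matringe \cite{CM} intertwining periods. In the global theory, Xue \cite{Xue} proved finiteness theorems over Hecke algebras with integral $\ell$-adic coefficients, $\ell\neq p$. As far as we know, it has remained open whether Eisenstein series can be continued, and satisfy functional equations, over general coefficient rings. We answer this for all $G$, all parabolic subgroups and all levels. For the continuation we need not even invert $p$.

We first recall the situation over $\mathbb C$. Let $P=MN$ be a parabolic subgroup, $H_P\colon G(\A)\to\Lambda_M$ the Harish-Chandra map onto its lattice of values, and $\varphi$ an automorphic form on $N(\A)M(F)\backslash G(\A)$. For a character $X$ of $\Lambda_M$ one sets
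$$E_P(g,\varphi,X)=\sum_{\gamma\in P(F)\backslash G(F)}\varphi(\gamma g)X^{H_P(\gamma g)}.$$
For a second parabolic subgroup $P'=MN'$ one sets
\begin{equation}\label{eq:M}
(\cM_{P'|P}(X)\varphi)(g)=X^{-H_{P'}(g)}\int_{(N\cap N')(\A)\backslash N'(\A)}\varphi(ng)X^{H_P(ng)}\,dn.
\end{equation}

\begin{theorem}[\cite{BL}]
The sum and the integral converge for sufficiently dominant $X$ and are rational in $X$. They satisfy $E_{P'}(g,\cM_{P'|P}(X)\varphi,X)=E_P(g,\varphi,X)$.
\end{theorem}

\noindent The proof in \cite{BL} characterizes the Eisenstein series, in its domain of convergence, as the unique solution of a system of linear equations. Bernstein's continuation principle then gives rationality. Over a general ring there is no domain of convergence, no projection to cusp forms, and no such principle. If $\varphi$ is the reduction of a form in characteristic zero, one can try to reduce the classical rational function. We will instead argue directly over $\Z$, without using the theorem above.

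To state our results we fix a level $K$ and a place $v$ at which $G$ is split and $K$ is hyperspecial. Let $\cH_M$ be the spherical Hecke ring of $M(F_v)$, with integer coefficients, and let $\cY_P=N(\A)M(F)\backslash G(\A)/K$. A function from $\cY_P$ to a commutative ring $A$ is called automorphic if it lies in a finitely generated $\cH_M$-stable $A$-module of functions. Its Eisenstein series makes sense as a formal series in the monomials $X^\lambda$, $\lambda\in\Lambda_M$. Degrees in $\Lambda_M$ and $\cH_M$ are measured by the sum $2\rho_P$ of the roots in $N$.

\begin{theorem}[Rationality, Theorem \ref{thm:rat}]\label{int:rat}
There is an element $Q\in\cH_M$, equal to $1$ plus terms of negative degree, such that
$$Q\cdot\sum_{\gamma\in P(F)\backslash G(F)}[\gamma g]$$
is a finite linear combination of points of $\cY_P$ for every $g\in G(\A)$. For every commutative ring $A$ and every automorphic $\varphi\colon\cY_P\to A$ there is a $D\in A[\Lambda_M]$, equal to $1$ plus terms of negative degree, such that $D\cdot E_P(g,\varphi,X)\in A[\Lambda_M]$ for all $g$.
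\end{theorem}

\noindent We have not seen the first assertion stated even over $\mathbb C$. As in the local arguments of \cite{Gi} and \cite{CM}, we prove it by annihilating a module of formal series modulo finite sums. We filter this module by a height function on $G(F)\backslash G(\A)$ and show that each step of the filtration is finitely generated. Hecke operators move any point far into the cusp, where a recurrence lowers the filtration. So the filtration is constant, and Nakayama's lemma produces $Q$. On the way we show that $\Z[G(F)\backslash G(\A)/K]$ is finitely generated over $\cH_G$. For split groups and $\ell$-adic coefficients this corresponds to the case without legs of the main theorem of \cite{Xue}.

\begin{theorem}[Functional equation, Theorem \ref{thm:fe}]
Let $A$ be a $\Z[p^{-1/2}]$-algebra. Then the operators \eqref{eq:M} are rational, and
$$E_{P'}(g,\cM_{P'|P}(X)\varphi,X)=E_P(g,\varphi,X),\qquad \cM_{P''|P'}(X)\cM_{P'|P}(X)=\cM_{P''|P}(X).$$
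\end{theorem}

\noindent The idea that an Eisenstein series is determined by the leading part of its constant term is taken from \cite{BL}. Here this uniqueness follows from the same use of Nakayama's lemma. We isolate the leading part by a polynomial in a central element, as Waldspurger \cite[IV.1]{Wa} does for local intertwining operators. Our denominators remain non-zero-divisors after any change of rings. We do not claim that they factor along coroots, or that all their extreme coefficients are units.

Over $\mathbb C$ every automorphic form is a sum of derivatives of cuspidal Eisenstein series. This is proved in \cite[Appendix II]{MW} for function fields, and by Franke \cite{Fr} for number fields. The operator $Q$ lets us study the question in positive characteristic.

\begin{theorem}[Theorem \ref{thm:der} and Example \ref{ex:seven}]
There is an integer $n\geq1$, depending on $G$, $K$ and $v$, such that over any field in which $n\neq0$, every automorphic form of level $K$ is a sum of derivatives of cuspidal Eisenstein series. For $\mathrm{PGL}_2$ over $\F_2(t)$ there is a level at which this conclusion fails over $\F_7$.
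\end{theorem}

Sections \ref{sec:not} and \ref{sec:red} collect what we need about Hecke algebras and reduction theory. Section \ref{sec:eis} defines the Eisenstein series, and Section \ref{sec:rat} proves their rationality. Intertwining operators and the functional equation occupy Sections \ref{sec:int} and \ref{sec:fe}. Section \ref{sec:der} treats derivatives.

\section{Notation and Preliminaries}\label{sec:not}

Our general reference is \cite[Chapter I]{MW}. Fix a minimal parabolic subgroup $P_0=M_0N_0$ of $G$ and a maximal torus $T$ of $M_0$ over $F$. All parabolic subgroups $P=MN$ are defined over $F$ and satisfy $M\supseteq M_0$. They are standard if they contain $P_0$. Let $A_M$ be the maximal split torus in the center of $M$, let $A_0=A_{M_0}$, and let $\Delta$ be the set of simple roots of $A_0$. We write $W_0\supseteq W_0^M$ for the Weyl groups of $A_0$ in $G$ and $M$, and $W\supseteq W^M$ for those of $T$.

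Fix a maximal compact subgroup $\mathbf K=\prod_uK_u$ of $G(\A)$ in good position with respect to $M_0$. Define $H_P$ by $q^{\la\chi,H_P(nmk)\ra}=|\chi(m)|$ for rational characters $\chi$ of $M$. Put $H_0=H_{P_0}$ and $\Lambda_M=H_P(M(\A))$. The \emph{$P$-degree} of $\lambda\in\Lambda_M$ is the integer $\la2\rho_P,\lambda\ra$, and we set
$$d_P(g)=\la2\rho_P,H_P(g)\ra.$$
For standard $P$ the weight $2\rho_P$ is dominant, with stabilizer $W_0^M$ in $W_0$, and $d_P(g)=\la2\rho_P,H_0(g)\ra$.

Let $K$ be an open subgroup of $\mathbf K$. We fix a place $v$, with uniformizer $\varpi$ and residue cardinality $q_v$, such that $T$ splits over $F_v$, the group $K_v$ is the stabilizer of a hyperspecial point in the apartment of $T$, and $K=K_vK^v$. Almost every place at which $T$ splits will do. None of $T,\mathbf K,K,v$ depends on the choice of $P_0\supseteq M_0$. So results proved for a standard $P$ apply to any $P$.

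Let $C_P$ be the free abelian group on $\cY_P=N(\A)M(F)\backslash G(\A)/K$. We write $[g]_P$ for the class of $g$, and $[g]=[g]_G$. The map $H_P$ grades $C_P$ by $\Lambda_M$. Let $\hC_P$ be the group of formal sums which, for each $a$, have only finitely many terms of $P$-degree at least $a$. A sequence in $\hC_P$ tends to zero if its top degrees tend to $-\infty$.

\subsection{Hecke Algebras}
Let $\cH_M$ be the ring of $M(F_v)$-endomorphisms of $\Z[M(F_v)/(K_v\cap M(F_v))]$. The set $M(F_v)/(K_v\cap M(F_v))$ equals $N(F_v)\backslash G(F_v)/K_v$. Hence $\cH_M$ acts on $C_P$ and $\hC_P$, and we have a homomorphism $\cH_G\to\cH_M$. The element $\tau(t)\in\cH_G$ attached to $K_vtK_v$ acts by
$$\tau(t)[g]_P=\sum_{x\in K_vtK_v/K_v}[gx]_P,$$
and $z\in A_M(F_v)$ acts by $z[g]_P=[zg]_P$. The ring $\cH_M$ is graded by $\Lambda_M$, and $C_P$ is a graded module.

Let $P$ be standard, and choose a Borel subgroup $B=TU\subseteq P_0$ over $F_v$. For $\mu\in X_*(T)$ put $t_\mu=\mu(\varpi^{-1})$, and let $e^\mu$ be the corresponding element of $\Z[X_*(T)]$. We use the Satake isomorphism in the following unnormalized form, see \cite{Gr}. The ring $\cH_G$ embeds into $\Z[X_*(T)]$. For dominant $\mu$ we have
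\begin{equation}\label{eq:sat}
\tau(t_\mu)=e^\mu+\sum_{\nu\neq\mu}n_\nu e^\nu,
\end{equation}
where $n_\nu$ counts the cosets in $(K_vt_\mu K_v\cap U(F_v)t_\nu K_v)/K_v$ and vanishes unless $\nu$ lies in the convex hull of $W\mu$. The image consists of the elements fixed by the action
$$w\bullet e^\mu=q_v^{\la\rho_B,\mu-w\mu\ra}e^{w\mu}$$
of $W$ on the ring $\Z[1/p][X_*(T)]$. This description over $\Z$ follows from the one over $\mathbb Q$, because \eqref{eq:sat} is unitriangular. The same holds for $M$, so that $\cH_G\subseteq\cH_M\subseteq\Z[X_*(T)]$. By \eqref{eq:sat} these rings are finitely generated.

Let $\cH_M^{\leq a}$ be the span of the homogeneous elements of $P$-degree at most $a$. By Gordan's lemma it is a finitely generated module over $\cH_M^{\leq0}$. We put
$$S_P=1+\cH_M^{\leq-1}.$$
Elements of $S_P$ act bijectively on $\hC_P$, by the geometric series. Thus $S_P^{-1}C_P\subseteq\hC_P$.

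We call $z$ \emph{expanding} for $P$ if $z=t_\zeta$, where $\zeta\in X_*(A_M)$ is positive on all roots in $N$. In this case, for standard $P_1\subseteq P$ and any $\nu\neq\zeta$ in the convex hull of $W\zeta$,
\begin{equation}\label{eq:strict}
\la2\rho_{P_1},\nu\ra<\la2\rho_{P_1},\zeta\ra.
\end{equation}
Indeed, $\zeta-\nu$ is a nonnegative combination of simple coroots. In case of equality only coroots of $M$ occur. These are orthogonal to $\zeta$ for an invariant inner product, which contradicts $|\nu|\leq|\zeta|$.

\begin{lemma}\label{lem:nb}
Let $P$ and $P_1$ be standard, $z$ expanding for $P$, $g\in G(\A)$ and $x\in K_vzK_v/K_v$. Then
$$d_{P_1}(gx)\leq d_{P_1}(g)+d_{P_1}(z).$$
If $P_1\subseteq P$, equality holds for exactly one $x$. This $x$ depends only on $z$ and $P(F)g$, and $gx\subseteq N(F_v)zgK$.
\end{lemma}
\begin{proof}
Write $g_v=bk$ with $b\in B(F_v)$ and $k\in K_v$. If $kx\subseteq U(F_v)t_\nu K_v$, then $d_{P_1}(gx)=d_{P_1}(g)+d_{P_1}(t_\nu)$. So \eqref{eq:sat} gives the inequality. By \eqref{eq:strict}, equality for $P_1\subseteq P$ means $x=k^{-1}zK_v$. Since $z^{-1}(P(F_v)\cap K_v)z\subseteq K_v$, this coset depends only on $P(F_v)g_v$. Finally $bz\in N(F_v)zb$.
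\end{proof}

For $P\neq G$ standard and $z$ expanding for $P$ we define
$$R(Y)=\prod_{w\in W/W^M,\ w\neq1}(Y-w\bullet z)=\sum_{j=0}^rR_jY^j,\qquad (Y-z)R(Y)=\sum_j\widetilde R_jY^j.$$
The second is the usual Hecke polynomial. All $w\bullet z$ lie in $\Z[X_*(T)]$, since $\zeta$ is dominant. By invariance and \eqref{eq:strict},
\begin{equation}\label{eq:R}
\widetilde R_j\in\cH_G,\qquad R_r=1,\qquad R_j\in\cH_M^{\leq(r-j)d_P(z)-1}\quad(j<r).
\end{equation}
In particular $R(z)\in z^rS_P$.

\begin{lemma}\label{lem:lim}
Suppose that $u_n\in\hC_P$ satisfy $\sum_j\widetilde R_ju_{n+j}=0$ for $n\geq n_0$, and that $z^{-n}u_n$ tends to $u$. Then $\sum_jR_ju_{n+j}=z^nR(z)u$ for $n\geq n_0$.
\end{lemma}
\begin{proof}
The recurrence says that $z^{-n}\sum_jR_ju_{n+j}$ is independent of $n\geq n_0$. Its limit is $R(z)u$.
\end{proof}

\section{Reduction Theory}\label{sec:red}

We use two results of Harder, see \cite{Ha1} and \cite[I.2.1]{MW}. The kernel of $H_0$ on $M_0(\A)$ is compact modulo $M_0(F)$. For a suitable $c_0$, the set
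$$\fS=\{g\in G(\A)\mid\la\alpha,H_0(g)\ra\geq-c_0\text{ for all }\alpha\in\Delta\}$$
satisfies $G(\A)=G(F)\fS$. It follows from the first that a subset of $\fS$ on which all $\la\alpha,H_0(g)\ra$ are bounded maps to finitely many $A_G(F_v)$-orbits in $\cY_G$.

For $\alpha\in\Delta$ let $P_\alpha$ be the maximal standard parabolic subgroup whose Levi has simple roots $\Delta\setminus\{\alpha\}$. We call $g$ \emph{deep} for $P$ if $N(\A)g\subseteq N(F)gK$. This depends only on $P(F)g$. The following is standard, compare \cite[I.2.7]{MW}.

\begin{lemma}\label{lem:deep}
If $z$ is expanding for $P$ and $g\in G(\A)$, then $z^ng$ is deep for $P$ for all large $n$. There is a constant $c$ such that every $g\in\fS$ with $\la\alpha,H_0(g)\ra\geq c$ is deep for $P_\alpha$.
\end{lemma}
\begin{proof}
Let $\omega$ range over a compact subset of $G(\A)$. Choose a compact open subgroup $J=J_vJ^v$ of $N(\A)$ contained in all $\omega K\omega^{-1}$. By strong approximation and compactness of $N(F)\backslash N(\A)$, we have $N(\A)=N(F)LJ^v$ for a compact $L\subseteq N(F_v)$. So $a\omega$ is deep whenever $a\in A_0(F_v)$ satisfies $a^{-1}La\subseteq J_v$. This gives the first claim. For the second, every $g\in\fS$ lies in $P_0(F)a\omega$ with $a\in A_0(F_v)$ and $\omega$ in a fixed compact set. If $c$ is large, then all roots in the unipotent radical of $P_\alpha$ are large on $a$.
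\end{proof}

\begin{lemma}\label{lem:ht}
Let $P$ be standard.
\begin{enumerate}
\item For given $g$ and $a$, only finitely many $\gamma\in P(F)\backslash G(F)$ satisfy $d_P(\gamma g)\geq a$.
\item There is a constant $c_1$ such that for all minimal parabolic subgroups $P_0'=M_0N_0'$, all $w\in W_0$, $\gamma\in P_0(F)wP_0'(F)$ and $g\in G(\A)$,
$$d_P(\gamma g)\leq\la2\rho_P,wH_{P_0'}(g)\ra+c_1.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ span the line $\bigwedge^{\dim N}\operatorname{Lie}N$ in $\bigwedge^{\dim N}\operatorname{Lie}G$. The stabilizer of this line in $G(F)$ is $P(F)$. Choose $K_u$-invariant norms which, for almost all $u$, are the maximum norms in a fixed basis of $A_0$-weight vectors. Their product satisfies $\|g^{-1}\xi\|=q^{-d_P(g)}\|\xi\|$. So (1) follows from the finiteness of the set of points of bounded height in projective space.

For (2) we may assume that $\gamma$ is a fixed representative of $w$. Write $g=mnk$ with $m\in M_0(\A)$, $n\in N_0'(\A)$ and $k\in\mathbf K$. Then $d_P(wg)=\la2\rho_P,wH_{P_0'}(g)\ra+d_P(wn)$. One weight component of $n^{-1}w^{-1}\xi$ is the rational vector $w^{-1}\xi$. Hence $\|n^{-1}w^{-1}\xi\|$ is bounded away from zero.
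\end{proof}

By (1) we can define an integer valued function on $\cY_G$,
$$h_P(g)=\max_{\gamma\in G(F)}d_P(\gamma g).$$
We call $\gamma$ \emph{$P$-maximal} for $g$ if it attains this maximum. The function $h_{P_0}$ is bounded below, since $d_{P_0}$ is bounded below on $\fS$.

\begin{lemma}\label{lem:max}
Let $P$ be standard. If $g\in\fS$ and $\la\alpha,H_0(g)\ra$ is large enough, then every $P$-maximal $\gamma$ for $g$ lies in $P(F)P_\alpha(F)$.
\end{lemma}
\begin{proof}
Put $\lambda=2\rho_P$ and let $\gamma\in P_0(F)wP_0(F)$. Since $d_P(g)\leq d_P(\gamma g)$, Lemma \ref{lem:ht} gives $\la\lambda-w^{-1}\lambda,H_0(g)\ra\leq c_1$. Now $\lambda-w^{-1}\lambda$ is a nonnegative combination of simple roots, so $\alpha$ does not occur in it.

Let $L$ be the Levi of $P_\alpha$, and let $\lambda'$ be the $L$-dominant element of $W_0^Lw^{-1}\lambda$. Then $\lambda-\lambda'$ is a nonnegative combination of simple roots of $L$. Its inner products with $\lambda$ and $\lambda'$ are nonnegative, and their sum is $|\lambda|^2-|\lambda'|^2=0$. So both vanish and $\lambda'=\lambda$. Thus $w\in W_0^MW_0^L$.
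\end{proof}

\section{Eisenstein Series}\label{sec:eis}

We define two $\cH_G$-linear maps,
\begin{align*}
c_P&\colon C_G\to\hC_P,& c_P[g]&=\sum_{\gamma\in P(F)\backslash G(F)}[\gamma g]_P,\\
e_P&\colon C_P\to C_G[1/p],& e_P[g]_P&=\int_{N(F)\backslash N(\A)}[ng]\,dn.
\end{align*}
The first is well defined by Lemma \ref{lem:ht}. Measures on unipotent groups are normalized so that the rational points have covolume one. Compact open subgroups of $N(\A)$ are then pro-$p$ groups whose volume is a power of $p$. So the integral is a finite sum with coefficients in $\Z[1/p]$. If $g$ is deep for $P$, then $e_P[g]_P=[g]$.

Let $A$ be any commutative ring and put $\Lambda=\Lambda_M$. We write $X^\lambda$ for the basis of $A[\Lambda]$, and $A((\Lambda))_P$ for the completion of $A[\Lambda]$ towards $P$-degree $-\infty$. Let $\Sigma_P\subseteq A[\Lambda]$ be the set of elements equal to $1$ plus terms of negative $P$-degree. They are units in $A((\Lambda))_P$, and hence non-zero-divisors in $A[\Lambda]$.

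\begin{definition}
A function $\varphi\colon\cY_P\to A$ is an \emph{automorphic form} if it lies in a finitely generated $A$-module of functions stable under $\varphi\mapsto\varphi\circ t$ for $t\in\cH_M$. These forms make up an $A$-module $\cA_P$. The \emph{Eisenstein series} of $\varphi$ is
$$E_P(g,\varphi,X)=\sum_{\gamma\in P(F)\backslash G(F)}\varphi(\gamma g)X^{H_P(\gamma g)}\in A((\Lambda))_P.$$
\end{definition}

Pair $\cA_P[\Lambda]=\cA_P\otimes_AA[\Lambda]$ with $\hC_P$ by extending $\la\varphi X^\lambda,[g]_P\ra=\varphi(g)X^{\lambda+H_P(g)}$. Then $E_P(g,\varphi,X)=\la\varphi,c_P[g]\ra$. We let $t\in\cH_M$, homogeneous of degree $\lambda\in\Lambda$, act $A[\Lambda]$-linearly on $\cA_P[\Lambda]$ by $t\varphi=(\varphi\circ t)X^\lambda$. Then $\la t\Phi,x\ra=\la\Phi,tx\ra$.

\begin{lemma}\label{lem:spec}
Let $V\subseteq\cA_P$ be a finitely generated $A$-module stable under composition with $\cH_M$. Let $P'$ have Levi $M$, and let $Q\in S_{P'}$. Then $D\,V[\Lambda]\subseteq Q\,V[\Lambda]$ for some $D\in\Sigma_{P'}$. In particular, $D\la\varphi,x\ra\in A[\Lambda]$ for all $\varphi\in V$ and all $x\in\hC_P$ with $Qx\in C_P$.
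\end{lemma}
\begin{proof}
Let $\Lambda^-$ be the monoid of elements of nonpositive $P'$-degree, and let $I\subseteq A[\Lambda^-]$ be the ideal spanned by the monomials of negative degree. The cokernel $C$ of $Q$ on $V[\Lambda^-]$ is finitely generated and satisfies $C=IC$. By Nakayama's lemma it is killed by some $D\in1+I$. If $D\varphi=Q\Phi$, then $D\la\varphi,x\ra=\la\Phi,Qx\ra$.
\end{proof}

\section{Rationality of the Eisenstein series}\label{sec:rat}

This section proves our first main result.

\begin{theorem}\label{thm:rat}
There is a $Q_P\in S_P$ such that $Q_Pc_P(C_G)\subseteq C_P$. For every commutative ring $A$ and every $V\subseteq\cA_P$ as in Lemma \ref{lem:spec}, there is a $D\in\Sigma_P$ with $D\cdot E_P(g,\varphi,X)\in A[\Lambda]$ for all $g\in G(\A)$ and $\varphi\in V$.
\end{theorem}

The second assertion follows from the first by Lemma \ref{lem:spec}. We may assume that $P$ is standard.

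\subsection{A filtration of $C_G$}
Put $\cH_G^{\leq a}=\cH_G\cap\cH_M^{\leq a}$. We need finite generation of $C_G$, with control of degrees.

\begin{proposition}\label{prop:fg}
There is a finite set $\Omega\subseteq G(\A)$ such that for all $g\in G(\A)$,
$$[g]\in\sum_{\omega\in\Omega}\cH_G^{\leq h_P(g)-h_P(\omega)}[\omega].$$
\end{proposition}
\begin{proof}
Choose $z_\alpha$ expanding for $P_\alpha$, for each $\alpha\in\Delta$. Choose $c>0$ large enough for Lemma \ref{lem:deep}, and for Lemma \ref{lem:max} applied to $P$ and to $P_0$. The $g\in\fS$ with $\la\alpha,H_0(g)\ra<c+\la\alpha,H_0(z_\alpha)\ra$ for all $\alpha$ map to finitely many $A_G(F_v)$-orbits in $\cY_G$. Let $\Omega$ represent these orbits. Elements of $A_G(F_v)$ have degree zero and preserve $h_P$, so the claim holds for such $g$.

We treat the other $g\in\fS$ by induction on $h_{P_0}(g)$. For some $\alpha$ we have $g=zg'$, where $z=z_\alpha$, $g'\in\fS$ and $\la\alpha,H_0(g')\ra\geq c$. Let $P_1$ be $P$ or $P_0$. By Lemma \ref{lem:max}, some $\gamma\in P_\alpha(F)$ is $P_1$-maximal for $g'$. As $H_0(\gamma zg')=H_0(z)+H_0(\gamma g')$, we get the second inequality in
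\begin{equation}\label{eq:chain}
h_{P_1}(g'x)\leq h_{P_1}(g')+d_{P_1}(z)\leq h_{P_1}(g),\qquad x\in K_vzK_v/K_v.
\end{equation}
The first follows from Lemma \ref{lem:nb}. In particular $h_{P_0}(g')<h_{P_0}(g)$.

Let $x_0$ be the coset that Lemma \ref{lem:nb} attaches to $z$ and $P_\alpha(F)g'$. Since $g$ is deep for $P_\alpha$, we have $[g'x_0]=[g]$. Suppose that $h_{P_0}(g'x)=h_{P_0}(g)$, and let $\gamma$ be $P_0$-maximal for $g'x$. By \eqref{eq:chain}, $\gamma$ is $P_0$-maximal for $g'$, and equality holds in Lemma \ref{lem:nb} for $\gamma g'$ and $x$. Lemma \ref{lem:max} gives $\gamma\in P_\alpha(F)$, so $x=x_0$. Hence the induction hypothesis applies to all points on the right of
$$[g]=\tau(z)[g']-\sum_{x\neq x_0}[g'x].$$
Since $\tau(z)\in\cH_G^{\leq d_P(z)}$, the claim for $g$ follows from \eqref{eq:chain} with $P_1=P$.
\end{proof}

\begin{corollary}\label{cor:fg}
For every $P$, the $\cH_M$-module $C_P$ is finitely generated.
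\end{corollary}
\begin{proof}
Since $P(\A)\backslash G(\A)/K$ is finite, $\cY_P$ is a finite disjoint union of sets $M(F)\backslash M(\A)/K_i$, where $K_i$ has component $K_v\cap M(F_v)$ at $v$. Apply Proposition \ref{prop:fg} to the group $M$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $P\neq G$, let $z$ be expanding for $P$, and let $V$ be an $\cH_M$-module. Let $f\colon C_G\to V$ be $\cH_G$-linear. Suppose that for each $y\in G(\A)$,
\begin{equation}\label{eq:rec}
\sum_{j=0}^rR_jf[z^{n+j}y]=0\qquad\text{for all large }n.
\end{equation}
Then $Qf=0$ for some $Q\in S_P$.
\end{proposition}
\begin{proof}
Write $h=h_P$ and $d=d_P(z)>0$. For $a\in\Z$ put
$$V_a=\sum_{g\in G(\A)}\cH_M^{\leq a-h(g)}f[g].$$
Then $\cH_M^{\leq b}V_a\subseteq V_{a+b}$. By Proposition \ref{prop:fg} it is enough to sum over $g\in\Omega$. So $V_a$ is finitely generated over $\cH_M^{\leq0}$.

We claim that $f[g]\in V_{h(g)-1}$ for every $g$. Let $\gamma_1,\dotsc,\gamma_s$ represent the $P$-maximal cosets for $g$, and put $y_i=\gamma_ig$. Take $n$ so large that all $z^ny_i$ are deep for $P$. We apply Lemma \ref{lem:nb} to the expanding element $z^n$. It shows that every point occurring in $\tau(z^n)[g]$ has height at most $h(g)+nd$, and that the points of exactly this height are the $[z^ny_i]$. In particular $f[z^ny_i]\in V_{h(g)+nd}$ for large $n$. By \eqref{eq:rec} and \eqref{eq:R},
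$$f[z^ny_i]=-\sum_{j<r}R_jf[z^{n-r+j}y_i]\in V_{h(g)+nd-1}$$
for large $n$. Therefore $\tau(z^n)f[g]\in V_{h(g)+nd-1}$. By \eqref{eq:sat} and \eqref{eq:strict} we have $\tau(z^n)-z^n\in\cH_M^{\leq nd-1}$. So $z^nf[g]\in V_{h(g)+nd-1}$, and multiplication by $z^{-n}$ proves the claim.

The claim gives $V_a=V_{a-1}$ for all $a$. Hence $V_0=V_{-d}=z^{-1}V_0$. By Nakayama's lemma, $V_0$ is killed by some $Q\in1+z^{-1}\cH_M^{\leq0}\subseteq S_P$. Finally, $V_0=\bigcup_aV_a$ contains the image of $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rat}}
For $P=G$ take $Q_G=1$. Otherwise let $z$ be expanding for $P$, fix $y\in G(\A)$, and put $u_n=c_P[z^ny]$. Since $z$ is a root of the Hecke polynomial, $\sum_j\widetilde R_j[z^{n+j}y]_P=0$. We apply $e_P$ and use Lemma \ref{lem:deep}. For large $n$ this gives $\sum_j\widetilde R_j[z^{n+j}y]=0$ in $C_G[1/p]$, and hence in $C_G$. Thus $\sum_j\widetilde R_ju_{n+j}=0$.

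By Lemma \ref{lem:ht}(2) and \eqref{eq:strict}, $d_P(\gamma z^ny)-nd_P(z)$ tends to $-\infty$ uniformly in $\gamma\notin P(F)$. So $z^{-n}u_n$ tends to $[y]_P$. Lemma \ref{lem:lim} gives
$$\sum_jR_jc_P[z^{n+j}y]=z^nR(z)[y]_P\in C_P$$
for large $n$. Therefore Proposition \ref{prop:key} applies to the map $C_G\to\hC_P/C_P$ induced by $c_P$.\qed

\begin{example}
Let $G=\mathrm{PGL}_2$, $F=\F_q(t)$, $K=\mathbf K$, $v=\infty$ and $z=\operatorname{diag}(t,1)$. Then $C_{P_0}=\Z[z^{\pm1}]$, $\tau(z)=z+qz^{-1}$ and $R(Y)=Y-qz^{-1}$. The series $u_n=c_{P_0}[z^n]$ satisfy $(z+qz^{-1})u_0=(q+1)u_1$ and $u_1-qz^{-1}u_0=z-qz^{-1}$. Hence
$$u_0=(q+1)\frac{1-qz^{-2}}{1-q^2z^{-2}}.$$
So over $\Z$ one cannot ask that both extreme coefficients of $Q_P$ be units.
\end{example}

\section{Intertwining operator}\label{sec:int}

In this section and the next, all modules and formal sums have coefficients in $\cO=\Z[p^{-1/2}]$. We fix $M\neq G$ and consider the parabolic subgroups with Levi $M$. To compare them we normalize the action of $\cH_M$ on $C_P$. An element of degree $\lambda\in\Lambda$ now acts by $q^{-\la\rho_P,\lambda\ra}$ times its former action. Then $\cH_G$ acts on every $C_P$ through the same embedding, which under the normalized Satake isomorphisms is
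$$\cH_G=\cO[X_*(T)]^W\subseteq\cO[X_*(T)]^{W^M}=\cH_M.$$
Accordingly we now write $R(Y)=\prod_{w\neq1}(Y-wz)$, with $w\in W/W^M$. The normalization is a graded automorphism of $\cH_M$ which multiplies $z$ by a unit of $\cO$. So Lemmas \ref{lem:lim} and \ref{lem:spec} and Theorem \ref{thm:rat} remain valid.

Let $u\colon C\to V$ be an $\cH_G$-linear map between $\cH_M$-modules. Let $z$ be expanding for some parabolic subgroup with Levi $M$, and suppose that $R(z)$ is invertible on $V$. We define the \emph{leading part} of $u$ by
$$u^\natural(x)=R(z)^{-1}\sum_jR_j\,u(z^jx).$$
This operation commutes with composing $u$ with an $\cH_M$-linear map to another such module $V'$.

\begin{lemma}\label{lem:lead}
The map $u^\natural$ is $\cH_M$-linear, and it equals $u$ if $u$ is $\cH_M$-linear. It is the same for any two choices of $z$ for which it is defined.
\end{lemma}
\begin{proof}
We have $R(z)(u^\natural(zx)-zu^\natural(x))=u(\sum_j\widetilde R_jz^jx)=0$. So $u^\natural$ is $\cH_G[z]$-linear. For $t\in\cH_M$ the polynomial
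$$\sum_{w\in W/W^M}w(t)\prod_{w'\neq w}(Y-w'z)$$
has coefficients in $\cH_G$. Its value at $z$ is $tR(z)$. Hence $R(z)$ and $tR(z)$ lie in $\cH_G[z]$, and
$$R(z)u^\natural(tx)=u^\natural(tR(z)x)=tR(z)u^\natural(x).$$
This proves the first claim, and the second is clear. For two choices of $z$, the operations $u\mapsto u^\natural$ are commuting projections with the same image. So they are equal.
\end{proof}

For $P=MN$ and $P'=MN'$ we put
$$J_{P|P'}[g]_{P'}=\int_{(N\cap N')(\A)\backslash N'(\A)}[ng]_P\,dn.$$
In particular $J_{P|P}$ is the identity.

\begin{proposition}\label{prop:J}
This defines a map $J_{P|P'}\colon C_{P'}\to\hC_P$, and $J_{P|P'}=(c_Pe_{P'})^\natural$. In particular it is $\cH_M$-linear, and $QJ_{P|P'}(C_{P'})\subseteq C_P$ for some $Q\in S_P$.
\end{proposition}
\begin{proof}
We have
$$c_Pe_{P'}[g]_{P'}=\int_{N'(F)\backslash N'(\A)}\ \sum_{\gamma\in P(F)\backslash G(F)}[\gamma ng]_P\,dn.$$
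The terms with $\gamma\in P(F)N'(F)$ form an element of $\hC_P$, and they unfold to $J_{P|P'}[g]_{P'}$.

Let $z$ be expanding for $P$. Conjugation by $z$ multiplies the measure on $(N\cap N')(\A)\backslash N'(\A)$ by $q^{(d_{P'}(z)-d_P(z))/2}$. So $J_{P|P'}$ commutes with the normalized action of $z$.

Take $P$ standard and choose a minimal parabolic subgroup $P_0'\subseteq P'$. Each remaining $\gamma$ lies in $P_0(F)wP_0'(F)$ with $w\notin W_0^M$. By Lemma \ref{lem:ht}(2) and \eqref{eq:strict}, $d_P(\gamma nz^ig)-id_P(z)$ tends to $-\infty$ as $i$ grows, uniformly in these $\gamma$ and in $n\in N'(\A)$. Hence $u_i=c_Pe_{P'}(z^i[g]_{P'})$ satisfies $z^{-i}u_i\to J_{P|P'}[g]_{P'}$.

Since $c_Pe_{P'}$ is $\cH_G$-linear, the $u_i$ satisfy the recurrence of Lemma \ref{lem:lim} for all $i$. That lemma gives the formula for $J_{P|P'}$. By Theorem \ref{thm:rat} we may take $Q=Q_Pz^{-r}R(z)$.
\end{proof}

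Let $S\subseteq\cH_M$ be the multiplicative set generated by the $S_P$ for all $P$ with Levi $M$. Let $A$ be an $\cO$-algebra, and let $\cR$ be the ring obtained from $A[\Lambda]$ by inverting all the $\Sigma_P$. For $V$ as in Lemma \ref{lem:spec}, each element of $S$ is surjective on the finitely generated $\cR$-module $V\otimes_A\cR$, and hence bijective. So the pairing with $C_P$ from Section \ref{sec:eis} extends to
$$(\cA_P\otimes_A\cR)\times S^{-1}C_P\to\cR,\qquad\la\Phi,Q^{-1}x\ra=\la Q^{-1}\Phi,x\ra.$$
For $\varphi\in\cA_P$ and $x\in S_P^{-1}C_P$, the proof of Lemma \ref{lem:spec} shows that this is the rational function represented by the formal series $\la\varphi,x\ra$. An element $\Phi$ is determined by its pairings with $C_P$.

\begin{corollary}\label{cor:M}
The integral \eqref{eq:M} defines an $\cR$-linear map $\cM_{P'|P}(X)\colon\cA_P\otimes_A\cR\to\cA_{P'}\otimes_A\cR$. It satisfies
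$$\la\cM_{P'|P}(X)\Phi,x\ra=\la\Phi,J_{P|P'}x\ra\qquad(x\in S^{-1}C_{P'}).$$
\end{corollary}
\begin{proof}
Fix $V$ as in Lemma \ref{lem:spec}. By that lemma and Proposition \ref{prop:J}, there is a $D\in\Sigma_P$ such that for $\varphi\in V$,
$$D\,X^{-H_{P'}(g)}\la\varphi,J_{P|P'}[g]_{P'}\ra=\sum_\lambda\varphi_\lambda(g)X^\lambda$$
lies in $A[\Lambda]$ for all $g$. As $J_{P|P'}$ is $\cH_M$-linear, $(\varphi\circ t)_\lambda=\varphi_\lambda\circ t$. So the $\varphi_\lambda$ are automorphic. Only finitely many are nonzero, because $V$ is finitely generated over $A$ and $C_{P'}$ is finitely generated over $\cH_M$. We put $\cM_{P'|P}(X)\varphi=D^{-1}\sum_\lambda\varphi_\lambda X^\lambda$. The formula then holds on $C_{P'}$, and extends by $\cH_M$-linearity.
\end{proof}

\section{Functional Equation}\label{sec:fe}

We keep the conventions of Section \ref{sec:int}, and extend $E_P$ to $\cA_P\otimes_A\cR$ by linearity.

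\begin{theorem}\label{thm:fe}
For parabolic subgroups $P,P',P''$ with Levi $M$ we have
$$c_P=J_{P|P'}c_{P'},\qquad J_{P|P''}=J_{P|P'}J_{P'|P''}$$
as maps to $S^{-1}C_P$. For every $\cO$-algebra $A$ and every $\varphi\in\cA_P$ we have, over $\cR$,
$$E_{P'}(g,\cM_{P'|P}(X)\varphi,X)=E_P(g,\varphi,X),\qquad\cM_{P''|P'}(X)\cM_{P'|P}(X)=\cM_{P''|P}(X).$$
\end{theorem}

We deduce this from a uniqueness statement.

\begin{lemma}\label{lem:uniq}
Let $V$ be an $S_P^{-1}\cH_M$-module and let $f\colon C_G\to V$ be $\cH_G$-linear. If $(fe_P)^\natural=0$, then $f=0$.
\end{lemma}
\begin{proof}
Compute the leading part with $z$ expanding for $P$, and evaluate it on $[z^ny]_P$. For large $n$, all $z^{n+j}y$ are deep. After undoing the normalization we obtain \eqref{eq:rec}, up to a unit. By Proposition \ref{prop:key}, $f$ is killed by an element of $S_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
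Let $f=c_P-J_{P|P'}c_{P'}\colon C_G\to S^{-1}C_P$. By Lemma \ref{lem:lead}, leading parts may be computed with an element expanding for $P$ or for $P'$. So Proposition \ref{prop:J} gives
$$(fe_{P'})^\natural=J_{P|P'}-J_{P|P'}J_{P'|P'}=0.$$
Lemma \ref{lem:uniq} for $P'$ shows that $f=0$. Composing with $e_{P''}$ and taking leading parts gives the second identity. The other two follow from Corollary \ref{cor:M}.
\end{proof}

\begin{corollary}
The map $c_P$ induces an isomorphism $S_P^{-1}\cH_M\otimes_{\cH_G}C_G\cong S_P^{-1}C_P$.
\end{corollary}
\begin{proof}
Let $i$ be the natural map from $C_G$ to the left side, and extend $s=(ie_P)^\natural$ to $S_P^{-1}C_P$. Since $(c_Pe_P)^\natural$ is the identity, $s$ is a right inverse. It is a left inverse by Lemma \ref{lem:uniq} applied to $i-sc_P$.
\end{proof}

\section{Derivatives of Eisenstein Series}\label{sec:der}

We return to the unnormalized actions and to standard parabolic subgroups. Let $A=k$ be a field of characteristic different from $p$.

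Let $V$ be as in Lemma \ref{lem:spec}, and let $D\in k[\Lambda]$ be a nonzero common denominator for the Eisenstein series of all $\varphi\in V$. Let $\eta$ be a linear form on $k[\Lambda]$ that kills a power of the augmentation ideal $\mathfrak m$. We call
$$g\mapsto\eta\big(D\cdot E_P(g,\varphi,X)\big)$$
a \emph{derivative} of the Eisenstein series of $\varphi$. It is automorphic: for fixed $V$, $D$ and power of $\mathfrak m$, these functions span a finite dimensional $\cH_G$-stable space.

Let $\overline C_P$ be the quotient of $C_P[1/p]$ by the span of all $\int_{N_1(F)\backslash N_1(\A)}[ng]_P\,dn$, where $P_1=M_1N_1\subsetneq P$. It is a graded $\cH_M$-module. A function on $\cY_P$ is \emph{cuspidal} if it factors through $\overline C_P$. We also let $C^{\mathrm{cusp}}\subseteq C_G\otimes k$ be the common kernel of the maps $c_P$ for $P\neq G$, formed with coefficients in $k$.

\begin{theorem}\label{thm:der}
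\begin{enumerate}
\item The derivatives of the Eisenstein series of all $\varphi\in\cA_P$ with $P\neq G$ span the annihilator of $C^{\mathrm{cusp}}$ in $\cA_G$.
\item There is an integer $n\geq1$, depending only on $G$, $K$ and $v$, with the following property. If $n\neq0$ in $k$, then $\cA_G$ is spanned by the derivatives of the Eisenstein series of cuspidal $\varphi\in\cA_P$, where $P=G$ is allowed.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:der}
For $\varphi\in\cA_P$, the function $\varphi\circ Q_Pc_P$ is a sum of derivatives of the Eisenstein series of forms $\varphi\circ t$ with $t\in\cH_M$.
\end{lemma}
\begin{proof}
Let $Q_\lambda$ be the homogeneous components of $Q_P$. The value of the function at $g$ is the value at $X=1$ of the Laurent polynomial $\sum_\lambda X^\lambda E_P(g,\varphi\circ Q_\lambda,X)$. Let $D\in\mathfrak m^j\setminus\mathfrak m^{j+1}$ be a common denominator as above. Choose $\eta$ with $\eta(\mathfrak m^{j+1})=0$ and $\eta(D)=1$. Then this value is $\sum_\lambda\eta(X^\lambda D\cdot E_P(g,\varphi\circ Q_\lambda,X))$.
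\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
The ring $\cH_M[1/p]$ is finite over $\cH_G[1/p]$. By Corollary \ref{cor:fg}, all $C_P[1/p]$ are therefore finitely generated over $\cH_G[1/p]$. For a finitely generated $\cH_G\otimes k$-module $C$, let $C^\circ$ be the space of $\cH_G$-finite linear forms on $C$. Thus $\cA_P=(C_P\otimes k)^\circ$. By the Artin--Rees lemma, $C\mapsto C^\circ$ takes injections to surjections.

Derivatives with $P\neq G$ kill $C^{\mathrm{cusp}}$. Conversely, the maps $Q_Pc_P$ embed $(C_G\otimes k)/C^{\mathrm{cusp}}$ into $\bigoplus_{P\neq G}C_P\otimes k$. Dualizing and using Lemma \ref{lem:der} proves (1).

For (2) it suffices in the same way to show that
$$\Theta=(Q_Pc_P)_P\colon C_G[1/p]\to\bigoplus_P\overline C_P$$
is injective after tensoring with $k$. We first show that $\Theta$ is injective. Suppose that $\Theta x=0$ and $x\neq0$. Since $Q_P\in S_P$, every homogeneous component of every $c_Px$ vanishes in $\overline C_P$.

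Regard $x$ as a real measure on $G(F)\backslash G(\A)$, with $K$-invariant density $\psi$. By unfolding, the density of $c_Px$ is the constant term $\psi_P$. Choose $P$ minimal with $\psi_P\neq0$. Then $\psi_P$ is cuspidal, so it defines a real valued linear form on $\overline C_P$. This form is positive on each nonzero homogeneous component of $c_Px$, a contradiction.

The cokernel of $\Theta$ is a finitely generated module over a finitely generated $\Z$-algebra. By generic freeness it becomes free over $\Z[1/n]$ for some multiple $n$ of $p$. So $\Theta\otimes k$ is injective whenever $n\neq0$ in $k$.
\end{proof}

The last example shows that one cannot always take $n=p$.

\begin{example}\label{ex:seven}
Let $G=\mathrm{PGL}_2$, $F=\F_2(t)$ and $k=\F_7$. Let $K$ be of Iwahori level at $\infty$ and at a prime $\mathfrak p$ of degree three, and maximal elsewhere. Then $\cY_G$ is the set of oriented edges of the quotient of the tree at $\infty$ by $\Gamma_0(\mathfrak p)$. We recall this graph, see also \cite{Ge}.

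The quotient of the tree by $\mathrm{GL}_2(\F_2[t])$ is a ray \cite[II.1.6]{Se}. Its vertex groups are $\Gamma^0=\mathrm{GL}_2(\F_2)$ and, for $i\geq1$, the group $\Gamma^i$ of upper unipotent matrices with entry of degree at most $i$. Its edge groups are $\Gamma^i\cap\Gamma^{i+1}$. The vertices and edges of our graph are the orbits of these groups on $\mathbb P^1(\F_8)$. Listing the orbits gives:
\begin{itemize}
\item two vertices $a,b$ joined by two edges;
\item a path of length three from $a$ to $b$, through vertices $c$ and $d$;
\item one infinite ray attached at $c$, and one at $d$.
\end{itemize}
Here $a$ is the free orbit of $\Gamma^0$, the vertices $b,c$ are the two free orbits of $\Gamma^1$, and $d$ is the free orbit of $\Gamma^2$. So these four vertices have trivial stabilizers. All other stabilizers are $2$-groups.

By Lemma \ref{lem:deep}, the cusp forms of a given level are supported on a fixed finite set. Consider the cusp forms on the vertices. Their space is stable under the adjacency operator. So if they all vanish at a vertex and at all but one of its neighbors, they vanish at that neighbor too. Descending the rays, we find that they are all zero.

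Hence a cusp form on the oriented edges has both of its traces to the vertices equal to zero. After division by the orders of the stabilizers, its antisymmetric part is a finitely supported cycle. Such a cycle is supported on the five edges between $a,b,c,d$.

Let $x\in C_G\otimes k$ be the antisymmetric element which, in the direction from $a$ to $b$, has coefficient $3$ on each of the two edges and $1$ along the path. It is a cycle, because $3+3+1=0$ in $k$. It is orthogonal to every cycle, because its coefficients have the same sum $3$ along each of the three routes from $a$ to $b$. So every cusp form kills $x$.

The cycles form a finite dimensional $\cH_G$-stable subspace. So $x$ is killed by a monic polynomial in $\tau(z)$, with $z$ expanding for $P_0$. Such a polynomial is a power of $z$ plus terms of lower degree, and hence is injective on formal sums. Therefore $x\in C^{\mathrm{cusp}}$, and all derivatives of Eisenstein series from $P_0$ kill $x$.

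By Krull's intersection theorem, some element of $\cA_G=(C_G\otimes k)^\circ$ does not kill $x$. This automorphic form is not a sum of a cusp form and derivatives of Eisenstein series from $P_0$ of level $K$.
\end{example}

\end{document}
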